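\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal K}
\newcommand{\VN}{\mathbb V_N}
\newcommand{\Hper}{H^1_\#(\Omega)}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\xL}{\xi_{\tt L}}
\newcommand{\xC}{\xi_{\tt C}}
\newcommand{\qM}{{\tt q}_M}
\newcommand{\eM}{{\tt e}_M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[A posteriori estimates with optimal effectivity]{A posteriori error estimates with optimal effectivity for discontinuous Galerkin methods using non-polynomial basis functions}
\author{Claude}
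\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive guaranteed upper and lower bounds for the energy error of discontinuous Galerkin approximations of $-\Delta u+Vu=f$ built from arbitrary basis functions. The estimator convolves the residual with an explicit kernel of range $R$ and adds the Fourier modes of wave number below $M$. For the periodic Poisson equation its effectivity index is at most $\coth(MR)$, whatever the basis, the mesh and the penalty. In two and three dimensions this constant is optimal among all estimators that use the same information, and no purely local estimator is robust with respect to the basis. For indefinite problems the same constant is reached up to a computable factor that tends to one as $M$ grows. For the symmetric method applied to Poisson's equation with a space containing the polynomials of degree $p$, the Fourier modes can be dropped and the effectivity index is $1+O(e^{-cp})$.
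\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a periodic cell and $V$ a bounded potential. We study the error of an interior penalty discontinuous Galerkin (DG) approximation $u_N$ of
\begin{equation}\label{eq:pde}
-\Delta u+Vu=f\qquad\text{in }\Omega .
\end{equation}
In a DG method the basis can be chosen freely on each element. It may consist of planewaves, of atomic orbitals, or of functions that are themselves computed, as in \cite{LLYE}. The resulting space need not contain any continuous function other than the constants, and it obeys no standard inverse inequality.

We ask how accurately the error can be certified for such a space. Accuracy is measured by the effectivity index, the ratio of a guaranteed upper bound to the true error.

\subsection{Previous work}

Lin and Stamm \cite{LS1} gave residual bounds for general bases, with constants obtained from local eigenvalue problems. Their upper bound for Poisson's equation \cite[Theorem~3.3]{LS1} requires $u$ to be piecewise $H^2$ and contains the unknown ratio
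\[
{\tt d}^u_\kappa=\|\nabla(u-u_N)\cdot n_\kappa\|_{\partial\kappa}\,/\,\|\nabla(u-u_N)\|_\kappa .
\]
In computations they replace it by a discrete trace constant, on numerical evidence. Their bound for indefinite problems \cite[Theorem~4.1]{LS1} contains a second term that depends on the unknown error. The ratio of their upper and lower bounds depends on the basis and on ${\tt d}^u_\kappa$. The constant ${\tt d}^u_\kappa$ is still present in the sequel \cite{LS2}.

For piecewise polynomials, equilibrated estimators are guaranteed, and their effectivity is bounded by a shape-regularity constant independent of the degree, up to data oscillation \cite{BPS,EV,CF25}. Extensions to the Helmholtz equation are given in \cite{CEV,CGP}, and guaranteed stability constants in \cite{CF26}. These estimators use orthogonality of the residual to the hat functions. When that orthogonality fails, one can add coarser levels \cite{PRVW} or accept a constant that depends on the space \cite{BEOR}. A truncated Fourier series of the residual \cite{TPM} needs no orthogonality, but it gives only a lower bound, and the truncation has to resolve the error. Effectivities close to one were observed numerically for estimators based on smoothing \cite{LSZ}.

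In the negative direction, Li \cite{Li} compared two problem instances to show that local estimators for interface problems cannot be robust in the coefficient contrast. Our lower bounds follow the same general pattern. They concern constant coefficients and identify the best constant.

Several of our tools are classical. The splitting of a Coulomb energy into a short-range part and a few Fourier modes is Ewald's \cite{Ewald}. The window we use is van der Maas's limit of the Dolph--Chebyshev window \cite{Dolph,vdM}. Finite-range kernels were obtained from the wave equation in \cite{CGT,Bau}. Bounding an error from below by the energy gained in a correction step is standard for iterative solvers \cite{ST}. Our treatment of the potential uses Schatz's argument \cite{Schatz} and the frequency splitting of planewave error analysis \cite{CDKL,DSS}.

\subsection{Contribution}

The estimator has a range $R>0$ and a bandwidth $M>0$. Neither has to be adapted to the basis or to the accuracy of $u_N$. We prove the following.
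\begin{enumerate}
\item For Poisson's equation there are explicit quantities $\xi$ and $\eta$ with
\[
\xi\le\tn{u-u_N}\le\eta\le\coth(MR)\,\xi
\]
for every piecewise $H^1$ function $u_N$ (Theorem~\ref{thm:poisson}). There is no unknown constant, oscillation term or regularity assumption. On a mesh of cubes of side $h$, the choice $R=h$, $M=\pi/h$ uses nearest neighbours and at most one Fourier mode per element. It determines the error to within $0.4\%$.
\item One would most like a purely local estimator with effectivity bounded independently of the basis. For $d\ge2$ there is none, even for piecewise constant $f$. More precisely, $\coth(MR)$ is the best possible constant when $M$ and $R$ are commensurate with the period (Theorem~\ref{thm:optimal}).
\item For $\theta=1$ and a space that approximates long waves by continuous functions, the Fourier modes are not needed (Theorem~\ref{thm:local}). With polynomials of degree $p$ we obtain a guaranteed local estimator of effectivity $1+O(e^{-cp})$. To our knowledge this is new for polynomial DG methods as well.
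\item For every bounded $V$ for which \eqref{eq:pde} is well posed, we obtain effectivity $\coth(MR)(1+\delta_M)/(1-\delta_M)$, where $\delta_M$ is computable and tends to zero as $M\to\infty$ (Theorem~\ref{thm:indef}). The DG space is not required to resolve anything.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and constructs the local operators. Section~\ref{sec:poisson} treats Poisson's equation and Section~\ref{sec:indef} indefinite problems. Section~\ref{sec:practical} gives the kernels and an extension to Lipschitz domains. We conclude in Section~\ref{sec:concl}. Two technical lemmas are proved in the appendix.

\section{Preliminary results}\label{sec:prelim}

\subsection{Mesh, broken spaces and the DG method}

We use the setting of \cite{LS1}. Let $\Omega=(0,1)^d$, $d\le3$, with opposite sides identified. Let $\cK$ be a partition into polytopes $\kappa$ of diameter at most $\bar h$, each star-shaped with respect to a ball of radius $\rho_\kappa$. We write $\Hper$ for the periodic Sobolev space, $H^1(\cK)$ for the broken one and $\nabla_\cK$ for the elementwise gradient. The jump on a face is $\jmp v=v|_\kappa n_\kappa+v|_{\kappa'}n_{\kappa'}$. Norms and inner products without subscript are those of $L^2(\Omega)$. Elementwise integration by parts gives
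\begin{equation}\label{eq:ibp}
-(v,\dv\tau)=(\nabla_\cK v,\tau)-\tfrac12\sum_\kappa(\jmp v,\tau)_{\partial\kappa},
\qquad v\in H^1(\cK),\ \tau\in\Hper^d .
\end{equation}

The space $\VN=\bigoplus_\kappa\VN(\kappa)$ is finite dimensional. Each $\VN(\kappa)$ contains the constants, and its members have normal derivatives in $L^2(\partial\kappa)$. Given $\theta\in\mathbb R$ and penalties $\gamma_\kappa>0$, a DG solution is a function $u_N\in\VN$ with $a(u_N,v)=(f,v)$ for all $v\in\VN$, where
\begin{multline*}
a(u_N,v)=(\nabla_\cK u_N,\nabla_\cK v)+(Vu_N,v)\\
+\tfrac12\sum_\kappa\Big[-(\nabla u_N,\jmp v)_{\partial\kappa}-\theta(\jmp{u_N},\nabla v)_{\partial\kappa}+\gamma_\kappa(\jmp{u_N},\jmp v)_{\partial\kappa}\Big].
\end{multline*}
With $V_+=\max(V,0)$, the error is measured by
\[
\tn v^2=\|\nabla_\cK v\|^2+\|V_+^{1/2}v\|^2+J(v)^2,\qquad
J(v)^2=\sum_\kappa\tfrac{\gamma_\kappa}2\|\jmp v\|_{\partial\kappa}^2 .
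\]
This vanishes on constants if $V_+=0$, which causes no difficulty. Throughout,
\[
e=u-u_N,\qquad g=\nabla_\cK u_N,\qquad E=\nabla u-g,\qquad J=J(u_N)=J(e).
\]

\subsection{Projections}

Write $v=\sum_k\hat v(k)e^{ik\cdot x}$ with $k\in2\pi\mathbb Z^d$. Let $X_M$ be the space of real trigonometric polynomials with frequencies $|k|<M$. Let $P_M$ be the $L^2$ projection onto $X_M$, and $Q_M=I-P_M$. Operators act componentwise on vector fields. Set
\[
\gamma_*=\min_\kappa\gamma_\kappa\rho_\kappa,\qquad
\qM^2=\frac1{M^2}+\frac1{\gamma_*}\Big(\frac d{2M^2}+\frac{\bar h}M\Big).
\]

\begin{lem}\label{lem:high}
Every $v\in H^1(\cK)$ satisfies $\|Q_Mv\|\le\qM\tn v$.
\end{lem}

\begin{proof}
Let $y=Q_Mv$ and $\tau=\nabla(-\Delta)^{-1}y$. Then $\|\tau\|\le\|y\|/M$, $\|\nabla\tau\|=\|y\|$ and $\|y\|^2=-(v,\dv\tau)$. Let $x_\kappa$ be the centre of the ball in $\kappa$. The divergence theorem for $|\tau|^2(x-x_\kappa)$ gives
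\[
\rho_\kappa\|\tau\|_{\partial\kappa}^2\le d\|\tau\|_\kappa^2+2\bar h\|\tau\|_\kappa\|\nabla\tau\|_\kappa .
\]
Hence $\|\tau\|^2+\sum_\kappa(2\gamma_\kappa)^{-1}\|\tau\|_{\partial\kappa}^2\le\qM^2\|y\|^2$. The claim follows from \eqref{eq:ibp} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Local operators}

For $\lambda\ge0$ define
\[
\eps=\frac1{\cosh(MR)},\qquad
w(\lambda)=\eps\cos\big(R\sqrt{\lambda^2-M^2}\big),\qquad
\widetilde w(\lambda)=w(\lambda)-\eps\cos(R\lambda).
\]
On $[0,M]$ the cosine is a hyperbolic cosine, so
\begin{equation}\label{eq:window}
w(0)=1,\qquad \eps\le w\le1\ \text{ on }[0,M],\qquad |w|\le\eps\ \text{ on }[M,\infty).
\end{equation}
Let $W$, $\widetilde W$ and $K$ be the Fourier multipliers with symbols $w(|k|)$, $\widetilde w(|k|)$ and $(1-w(|k|))/|k|^2$, the last extended by continuity to $k=0$. Thus $I-W=-\Delta K$, and $K$ maps $H^s$ to $H^{s+2}$.

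An operator $T$ has \emph{range $R$} if, for every open set $\mathcal O$, the restriction of $Tv$ to $\mathcal O$ depends only on the restriction of $v$ to $\mathcal O^R=\{x:\operatorname{dist}(x,\mathcal O)<R\}$.

\begin{lem}\label{lem:range}
The operators $W$, $\widetilde W$ and $K$ have range $R$. Moreover $|1-w(\lambda)|\le\min(1+\eps,R\lambda)$ and $|\widetilde w|\le1$. For $\lambda\ge M$ one has $|\widetilde w(\lambda)|\le\eps RM^2/\lambda$.
\end{lem}

\begin{proof}
With $I_0,I_1$ the modified Bessel functions, \cite[6.677.6]{GR} continued to imaginary argument reads
\[
\int_0^RI_0\big(M\sqrt{R^2-t^2}\big)\cos(t\lambda)\,dt=\frac{\sin(R\sqrt{\lambda^2-M^2})}{\sqrt{\lambda^2-M^2}} .
\]
Differentiating in $R$ gives
\begin{equation}\label{eq:measure}
w(\lambda)=\int_{[0,R]}\cos(t\lambda)\,d\mathfrak m(t),\qquad
\mathfrak m=\eps\,\delta_R+\eps\,\frac{MR\,I_1(M\sqrt{R^2-t^2})}{\sqrt{R^2-t^2}}\,dt .
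\end{equation}
Since $w(0)=1$, $\mathfrak m$ is a probability measure. The function $\widetilde w$ corresponds to its absolutely continuous part. Also
\[
\frac{1-w(\lambda)}{\lambda^2}=\int_{[0,R]}\int_0^t(t-s)\cos(s\lambda)\,ds\,d\mathfrak m(t).
\]
All three operators are therefore superpositions of the wave propagators $\cos(t\sqrt{-\Delta})$ with $t\le R$, and these have range $R$. The first two bounds follow from \eqref{eq:window} and \eqref{eq:measure}. The last follows from $\lambda-\sqrt{\lambda^2-M^2}\le M^2/\lambda$.
\end{proof}

\section{Poisson's equation}\label{sec:poisson}

Let $V=0$ and let $f\in L^2(\Omega)$ have mean zero. Then $\tn e^2=\|E\|^2+J^2$, and $J$ is known.

\subsection{Error representation}

Let $r=f+\dv g\in H^{-1}$ be the residual, so that $r=-\dv E$. Define
\begin{equation}\label{eq:xL}
\Psi=Kr,\qquad G=\nabla Kf-(I-W)g,\qquad
\xL^2=\int_\Omega\big[2f\Psi-(2g+G)\cdot G\big].
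\end{equation}
By Lemma~\ref{lem:range}, the integrand on $\kappa$ depends only on $f$ and $u_N$ in $\kappa^R$. The coarse part of the estimator is the finite sum
\begin{equation}\label{eq:xC}
\xC^2=|\hat g(0)|^2+\sum_{0<|k|<M}w(|k|)^2\,\Big|\frac{ik\hat f(k)}{|k|^2}-\hat g(k)\Big|^2 .
\end{equation}

\begin{lem}\label{lem:repr}
We have $G=(I-W)E$ and $\xL^2=\|E\|^2-\|WE\|^2\ge0$. Moreover
\begin{equation}\label{eq:repr}
\|E\|^2=\xL^2+\xC^2+\|WQ_ME\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $(I-W)u=K(-\Delta u)=Kf$, we have $(I-W)\nabla u=\nabla Kf$. This gives $G=(I-W)E$. By the symmetry of $W$ and $K$,
\[
(\nabla u,G)=(\nabla Kf,E)=\langle r,Kf\rangle=(f,\Psi).
\]
Therefore $\xL^2=2(E,G)-\|G\|^2=\|E\|^2-\|E-G\|^2$, and $E-G=WE$. This quantity is nonnegative because $|w|\le1$. Finally $\xC=\|WP_ME\|$, and $WP_ME$ is orthogonal to $WQ_ME$.
\end{proof}

\subsection{A posteriori error estimation}

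Define
\[
\xi^2=\xL^2+\xC^2+J^2,\qquad \eta^2=\coth^2(MR)\,(\xL^2+\xC^2)+J^2 .
\]

\begin{thm}\label{thm:poisson}
For all $M,R>0$ and every $u_N\in H^1(\cK)$,
\[
\xi\le\tn{u-u_N}\le\eta\le\coth(MR)\,\xi .
\]
The local field $G$ and the computable field $G^\star=G+WP_ME$ satisfy
\[
\|G\|_\kappa\le(1+\eps)\|E\|_{\kappa^R}\quad\text{for all }\kappa,\qquad
\sum_\kappa\big(\|G^\star\|_\kappa-\|E\|_\kappa\big)^2\le\eps^2\|E\|^2 .
\]
\end{thm}

\begin{proof}
By \eqref{eq:window}, $\|WQ_ME\|\le\eps\|E\|$. Since $1-\eps^2=\tanh^2(MR)$, \eqref{eq:repr} yields
\begin{equation}\label{eq:two}
\tanh^2(MR)\,\|E\|^2\le\xL^2+\xC^2\le\|E\|^2 .
\end{equation}
This proves the global bounds. On $\kappa$, the field $G$ equals $(I-W)(E\mathbf 1_{\kappa^R})$, and $\|I-W\|\le1+\eps$. The last bound follows from $E-G^\star=WQ_ME$.
\end{proof}

The discrete equations were not used, so solver errors in $u_N$ are included. The proof also allows $f\in H^{-1}$. The indicators $\|G^\star\|_\kappa$ reproduce the distribution of the error over the elements to relative accuracy $\eps$. For $M=2\pi$ the only global datum is the mean of $g$.

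\subsection{Optimality}

Fix the mesh, $\VN$, $\theta$ and $\gamma$. An \emph{estimator of radius $R_0$ and bandwidth $M$} is a map $(f,u_N)\mapsto\eta\ge0$ for which $\eta^2=\sum_t\Phi_t$ is a finite sum. Each $\Phi_t$ is an arbitrary real function of
\begin{itemize}
\item the restrictions of $f$ and $u_N$ to a ball $B_t$ of radius $R_0$, and
\item the global data $P_Mf$, $P_Mu_N$ and $P_Mg$.
\end{itemize}
The balls and the functions $\Phi_t$ may depend on the mesh, $\VN$, $\theta$ and $\gamma$ in any way. The estimator has \emph{effectivity $C$} if $\tn e\le\eta\le C\tn e$ for every $f$ and every DG solution $u_N$ of mean zero.

Estimators built from element residuals or patch problems are of this form. So is the estimator of Theorem~\ref{thm:poisson}, for any $R_0>R$: split the integrals defining $\xL^2$ and $J^2$ into small pieces.

\begin{thm}\label{thm:optimal}
Let $d\ge2$ and let the mesh consist of cubes of side $h$. Let $M\in2\pi\mathbb N$ and $1/(4R)\in\mathbb N$. The following hold for all $\theta$ and $\gamma$.
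\begin{enumerate}
\item[(a)] Let $\VN$ be the piecewise constants. Every estimator of radius $R_0<R$ and bandwidth $M$ has effectivity $C\ge\coth(MR)$.
\item[(b)] For the same space, replace the global data by any $n\ge0$ linear functionals of $(f,u_N)$. Every estimator of any radius $R_0$ then has effectivity $C\ge c_d\,R_0^{-1}(n+1)^{-1/d}$, where $c_d>0$ depends only on $d$.
\item[(c)] Suppose that $2R/h\in\mathbb N$, $Mh<\pi$, $R_0<R-h/2$ and $C<e^{-Mh}\coth(MR)$. There is a space with $\dim\VN(\kappa)\le2$ for which no estimator of radius $R_0$ and bandwidth $M$ has effectivity $C$, even if only piecewise constant $f$ are admitted.
\end{enumerate}
\end{thm}

By (a) and Theorem~\ref{thm:poisson}, the infimum of the effectivities attainable for all spaces with radius below $R$ is exactly $\coth(MR)$. Since $\coth(MR)\le1+1/(MR)$ and $\dim X_M=O(M^d)$, part (b) shows that other global functionals cannot improve the order. Part (c) shows that the obstruction is not data oscillation. In particular, take $M=2\pi$ and $R=\ell h$ with $\ell$ fixed. Then a purely local estimator loses a factor of order $1/h$ for some basis.

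\begin{proof}
\emph{Step 1: a comparison.} Let $1/L$ be an even integer and $0<b<L-2R_0$. Consider the layers $\Sigma_j=\{jL<x_2<jL+b\}$, $0\le j<1/L$, and put $\chi_\pm=\sum_j(\pm1)^j\mathbf 1_{\Sigma_j}$. Suppose that two pairs $(f_\pm,u_N^\pm)$
\begin{itemize}
\item solve the DG equations and have zero global data,
\item vanish outside the layers, and
\item satisfy $(f_-,u_N^-)=(-1)^j(f_+,u_N^+)$ on $\Sigma_j$.
\end{itemize}
A ball $B_t$ meets at most one layer, so on $B_t$ the two pairs agree up to sign. Comparing term by term,
\[
\eta^2(f_+,u_N^+)+\eta^2(-f_+,-u_N^+)=\eta^2(f_-,u_N^-)+\eta^2(-f_-,-u_N^-).
\]
The left side is at least $2\tn{u_+-u_N^+}^2$. The right side is at most $2C^2\tn{u_--u_N^-}^2$. Hence
\begin{equation}\label{eq:compare}
C\ge\tn{u_+-u_N^+}\,/\,\tn{u_--u_N^-}.
\end{equation}

\emph{Step 2: the energy of the layers.} Let $L=2R$ and $f_\pm=\varphi(x_1)\chi_\pm$, where $\varphi$ has mean zero. For a frequency $\lambda>0$ in $x_1$, and for $|y|\le L$, the relevant Green functions of $-\partial_2^2+\lambda^2$ are
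\begin{gather*}
\Gamma_\pm(y)=\sum_{j\in\mathbb Z}(\pm1)^j\frac{e^{-\lambda|y-jL|}}{2\lambda},\\
\Gamma_+(y)=\frac{\cosh(\lambda(R-|y|))}{2\lambda\sinh(\lambda R)},\qquad
\Gamma_-(y)=\frac{\sinh(\lambda(R-|y|))}{2\lambda\cosh(\lambda R)} .
\end{gather*}
Put $S_\pm(\lambda)=b^{-2}\int_0^b\!\int_0^b\Gamma_\pm(y-y')\,dy\,dy'$. Then
\begin{equation}\label{eq:energy}
\|\nabla u_\pm\|^2=(f_\pm,u_\pm)=\frac{b^2}L\sum_{\lambda\ne0}|\hat\varphi(\lambda)|^2S_\pm(|\lambda|).
\end{equation}
From $\Gamma_+(y)\ge e^{-\lambda|y|}\Gamma_+(0)$ and $\Gamma_-(y)\le\Gamma_-(0)$ we get
\begin{equation}\label{eq:S}
S_+(\lambda)\ge e^{-\lambda b}\,\frac{\coth(\lambda R)}{2\lambda},\qquad
S_-(\lambda)\le\frac{\tanh(\lambda R)}{2\lambda}.
\end{equation}

\emph{Step 3: proof of (a).} Let $Y_0$ consist of those $\varphi\in L^2(0,1)$ that have no frequency $|\lambda|<M$ and have mean zero on every mesh interval. For $\varphi\in Y_0$, the functions $f_\pm$ are orthogonal to $\VN$ and to $X_M$. So Step~1 applies with $u_N^\pm=0$.

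A periodic $H^1$ function orthogonal to $Y_0$ is the sum of a step function and a trigonometric polynomial with frequencies below $M$. By continuity the step function is constant, so the sum is orthogonal to $\cos(Mx_1)$. By the Hahn--Banach theorem, $\cos(Mx_1)$ lies in the $H^{-1}$ closure of $Y_0$. Since $\|\nabla u_\pm\|$ is continuous in $\varphi\in H^{-1}$, \eqref{eq:compare}--\eqref{eq:S} give
\[
C^2\ge S_+(M)/S_-(M)\ge e^{-Mb}\coth^2(MR).
\]
Now let $b\to0$.

\emph{Step 4: proof of (b).} Choose $M'\le C_d(n+1)^{1/d}$ such that
\[
Y=\{v\in X_{M'}:\hat v(k)=0\text{ whenever }k_1=0\}
\]
has dimension greater than $2n$. Since $C\ge1$, we may assume $R_0<1/8$. Choose $L\in(4R_0,8R_0]$ with $1/L$ even, and let $b=L/2$. For the same reason we may assume $M'L\le\pi/2$.

Write $\|\cdot\|_{-1}=\|\nabla(-\Delta)^{-1}\cdot\|$ and let $v\in Y$. The function $\chi_+$ has mean $1/2$ and period $L$, so $P_{M'}(v\chi_+)=v/2$. The frequencies of $\chi_-$ are odd multiples of $\pi/L$, so those of $v\chi_-$ have modulus at least $\pi/(2L)$. Therefore
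\[
\|v\chi_+\|_{-1}\ge\frac{\|v\|}{2M'},\qquad \|v\chi_-\|_{-1}\le\frac{2L}\pi\|v\| .
\]
Write $v=\partial_1v_1$ with $v_1\in Y$. Let $\zeta(x_1)$ be smooth, periodic and zero at the mesh nodes, and put $f_\pm=\partial_1(\zeta v_1)\chi_\pm$. These functions have mean zero on each element, so $u_N^\pm=0$. As $\zeta\to1$ in $L^2$, they converge to $v\chi_\pm$ in $H^{-1}$, uniformly on the unit sphere of $Y$. For each $\zeta$, some $v\ne0$ makes the $n$ functionals vanish on both $(f_+,0)$ and $(f_-,0)$. In the limit, \eqref{eq:compare} gives $C\ge\pi/(4LM')$.

\emph{Step 5: proof of (c).} Take $L=2R$ and $b=h$, so that the layers are unions of elements. Let $\varphi$ be the step function that agrees with $\cos(Mx_1+\alpha)$ at the midpoints of the mesh intervals. Choose $\alpha$ so that $\varphi$ never vanishes. The frequencies of $\varphi$ lie in $\pm M+(2\pi/h)\mathbb Z$, so they have modulus at least $M$. With $\sinc t=(\sin t)/t$,
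\[
\|\varphi\|^2=\tfrac12,\qquad |\hat\varphi(\pm M)|=\tfrac12\sinc(Mh/2)\ge\tfrac12e^{-Mh/2}.
\]
The function $\tanh(\lambda R)/\lambda$ is decreasing. So \eqref{eq:energy} and \eqref{eq:S} give
\[
\|\nabla u_+\|/\|\nabla u_-\|\ge e^{-Mh}\coth(MR).
\]
Take $\psi$ from Lemma~\ref{lem:basis}. Let $u_N^\pm$ be equal to $(\pm1)^j$ times the translate of $\psi$ on $\Sigma_j$, and to zero elsewhere. Set $\VN(\kappa)=\operatorname{span}\{1,u_N^+|_\kappa\}$.

The functions $u_N^\pm$ are in $H^2$, so $a(u_N^\pm,v)=-(\Delta u_N^\pm,v)$ for all $\theta$ and $\gamma$. The two identities of Lemma~\ref{lem:basis} are then the DG equations. All global data vanish, and $\tn{u_N^\pm}$ can be made arbitrarily small. The claim follows from \eqref{eq:compare}.
\end{proof}

\subsection{Purely local estimates for spaces that resolve long waves}

The space used in Theorem~\ref{thm:optimal}(c) approximates smooth functions badly. We now show that a good space needs no global data. Define
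\begin{gather*}
\eM=\sup_{v\in X_M,\ \|\nabla v\|=1}\ \inf_{v_N\in\VN\cap\Hper}\|v-v_N\|_\sharp,\\
\|v\|_\sharp^2=\|\nabla v\|^2+\sum_\kappa\tfrac1{2\gamma_\kappa}\|\nabla v\cdot n_\kappa\|_{\partial\kappa}^2,
\end{gather*}
with $\eM=0$ if $X_M$ contains only constants. This number does not depend on $f$.

Let $\mu=g-\nabla u_N$, where the gradient is distributional. By \eqref{eq:ibp}, $\mu$ is the density $\jmp{u_N}$ carried by the faces. It belongs to $H^{-1}$, so $\widetilde W\mu\in L^2$ by Lemma~\ref{lem:range}. Put
\[
\xi_0^2=\xL^2+\|\widetilde W\mu\|^2+J^2,\qquad \delta_0=\eM+\eps\,(1+RM^2\qM).
\]
Every term of $\xi_0^2$ is local, with range $R$.

\begin{thm}\label{thm:local}
Let $u_N$ be a DG solution with $\theta=1$. If $\delta_0<1$, then
\[
\frac{\xi_0}{1+\delta_0}\le\tn{u-u_N}\le\frac{\xi_0}{1-\delta_0}.
\]
\end{thm}

\begin{proof}
Let $\ell(v)=(E,\nabla v)+\frac12\sum_\kappa(\jmp{u_N},\nabla v)_{\partial\kappa}$, so that $|\ell(v)|\le\tn e\,\|v\|_\sharp$. The DG equations with $\theta=1$ say that $\ell$ vanishes on $\VN\cap\Hper$. For $v=P_Me$, \eqref{eq:ibp} gives $\ell(v)=-(e,\Delta v)=\|\nabla v\|^2$. Hence $\|\nabla P_Me\|\le\eM\tn e$.

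By Lemma~\ref{lem:repr}, $\tn e^2=\xL^2+\|WE\|^2+J^2$. Since $E+\mu=\nabla e$,
\begin{align*}
\big|\tn e-\xi_0\big|&\le\|WE+\widetilde W\mu\|\le\|(W-\widetilde W)E\|+\|\widetilde W\nabla e\|\\
&\le\eps\|E\|+\|\nabla P_Me\|+\eps RM^2\|Q_Me\|\le\delta_0\tn e .
\end{align*}
The last line uses Lemmas~\ref{lem:range} and~\ref{lem:high}.
\end{proof}

\begin{cor}\label{cor:poly}
Let the mesh consist of cubes of side $h$, and let $\gamma_\kappa\ge1/h$. Suppose that each $\VN(\kappa)$ contains the polynomials $\mathbb Q_p$ of degree $p\ge1$ in each variable. For $R=h$ and $M=p/(2\sqrt d\,h)$ one has $\delta_0\le Ce^{-cp}$, where $C,c>0$ depend only on $d$.
\end{cor}

\begin{proof}
Here $\gamma_*\ge1/2$, so $RM^2\qM\le Cp^{3/2}$. Also $\eps\le2e^{-p/(2\sqrt d)}$. The constant $\eM$ is bounded in Lemma~\ref{lem:poly}.
\end{proof}

\begin{remark}
The rate cannot be faster than exponential. Let $\VN(\kappa)=\mathbb Q_p$, and let $d$, $R$, $R_0$ be as in Theorem~\ref{thm:optimal}(a), with bandwidth $2\pi$. By counting dimensions, there is a nonzero $h$-periodic trigonometric polynomial $\varphi$, with frequencies at most $2\pi(p+1)/h$, that is orthogonal on $(0,h)$ to all polynomials of degree $p$. Steps 1 and 2 then apply with $u_N^\pm=0$. Since $\Gamma_+-\Gamma_-\ge2e^{-\lambda L}/\lambda$ and $\Gamma_-\le1/(2\lambda)$, we obtain $C^2\ge1+4e^{-4\pi(p+1)R/h}$.
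\end{remark}

\section{Second order indefinite problems}\label{sec:indef}

Now let $V\in L^\infty(\Omega)$ and $f\in L^2(\Omega)$. Assume only that $A=-\Delta+V$ is invertible. Put $\nu=\|V\|_\infty$.

\subsection{A coarse correction}

Let $A_M$ be the restriction of $P_MA$ to $X_M$. When this matrix is invertible, define
\[
\beta_M=\|A_M^{-1}P_MVQ_M\|,\qquad
\delta_M^2=\nu\,(2+\nu M^{-2})\,(1+\beta_M^2)\,\qM^2 ,
\]
where the operator norm is taken in $L^2$. Both numbers are computable (see Section~\ref{sec:eval}), and neither depends on $f$ or $\VN$.

\begin{lem}\label{lem:coarse}
Let $\alpha=\|A^{-1}\|$. If $M^2\ge2\nu(1+\nu\alpha)$, then $A_M$ is invertible and $\beta_M\le2\nu\alpha$. Consequently $\delta_M\to0$ as $M\to\infty$, uniformly in the mesh and the penalty as long as $\bar h$ and $1/\gamma_*$ stay bounded.
\end{lem}

\begin{proof}
We have $\|A^{-1}Q_M\|=\|Q_MA^{-1}\|\le M^{-2}\|\Delta A^{-1}\|\le M^{-2}(1+\nu\alpha)$. For $v\in X_M$ one has $Av=A_Mv+Q_MVv$. Hence $\|v\|\le\alpha\|A_Mv\|+\frac12\|v\|$, and so $\|A_M^{-1}\|\le2\alpha$.
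\end{proof}

One need not know $\alpha$: it suffices to increase $M$ until the computed $\delta_M$ is below a chosen tolerance. Define the coarse correction $z\in X_M$ by
\begin{equation}\label{eq:z}
(z,Av)=(f,v)-(u_N,Av)\qquad\text{for all }v\in X_M,
\end{equation}
and put $F=f-V(u_N+z)$. Taking $v=1$ shows that $F$ has mean zero.

\subsection{Computable upper and lower bounds}

Let $G$, $\xL$ and $\xC$ be given by \eqref{eq:xL} and \eqref{eq:xC} with $F$ in place of $f$. Set
\[
\xi^2=\xL^2+\xC^2+\|V_+^{1/2}z\|^2+J^2,\qquad
\eta^2=\coth^2(MR)(\xL^2+\xC^2)+\|V_+^{1/2}z\|^2+J^2 .
\]

\begin{thm}\label{thm:indef}
Suppose that $A_M$ is invertible and $\delta_M<1$. For every $R>0$ and every $u_N\in H^1(\cK)$,
\[
\frac\xi{1+\delta_M}\le\tn{u-u_N}\le\frac\eta{1-\delta_M}\le\frac{\coth(MR)}{1-\delta_M}\,\xi .
\]
Moreover $\|G\|_\kappa\le(1+\eps)\|E\|_{\kappa^R}+R\,\|V(e-z)\|_{\kappa^R}$ for every $\kappa$.
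\end{thm}

\begin{proof}
Let $U$ solve $-\Delta U=F$, and put
\[
\mathcal N^2=\|\nabla U-g\|^2+\|V_+^{1/2}z\|^2+J^2 .
\]
Applying \eqref{eq:two} to this Poisson problem gives $\xi\le\mathcal N\le\eta$. It remains to compare $\mathcal N$ with $\tn e$.

Let $y=e-z$. Split it into $y_0=P_My$ and $y_1=Q_My=Q_Me$. By \eqref{eq:z}, $(y,Av)=0$ for all $v\in X_M$. This can be written in two ways:
\[
A_My_0=-P_MVy_1,\qquad \Delta y_0=P_MVy .
\]
The first identity and Lemma~\ref{lem:high} give
\[
\|y\|^2\le(1+\beta_M^2)\|y_1\|^2\le(1+\beta_M^2)\,\qM^2\,\tn e^2 .
\]
The second gives $\|\nabla y_0\|^2=-(Vy,y_0)\le\nu\|y\|^2$.

Next, $\Delta(u-U)=Vy$. It follows that $\nabla P_M(u-U)=\nabla y_0$ and $\|\nabla Q_M(u-U)\|\le\nu\|y\|/M$. By the triangle inequality,
\begin{equation}\label{eq:N}
\big|\tn e-\mathcal N\big|^2\le\|\nabla(u-U)\|^2+\|V_+^{1/2}y\|^2\le\nu(2+\nu M^{-2})\|y\|^2\le\delta_M^2\tn e^2 .
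\end{equation}
This proves the global bounds.

For the local bound, note that $G=(I-W)(\nabla U-g)=(I-W)E+\nabla K(Vy)$. By Lemma~\ref{lem:range}, $\nabla K$ has range $R$ and norm at most $R$.
\end{proof}

\begin{remark}
For the Helmholtz equation $V$ is constant, so $\beta_M=0$. The required bandwidth is then independent of the distance to resonance.
\end{remark}

\begin{remark}
The constant is optimal up to the factors involving $\delta_M$. In Step~3 of the proof of Theorem~\ref{thm:optimal}, $u_N^\pm=0$ is a DG solution for every $V$, and $z=0$, $F=f_\pm$. By \eqref{eq:N}, under the hypotheses of part (a) every estimator has
\[
C\ge\coth(MR)\,\frac{1-\delta_M}{1+\delta_M}.
\]
This holds even if the estimator also uses $P_M(Vu_N)$ and depends on $V$ in any way.
\end{remark}

\section{Practical strategies for evaluating the estimator}\label{sec:practical}

\subsection{Kernels and constants}\label{sec:eval}

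By \eqref{eq:measure}, $K$ is convolution with the periodization of $\int k_t\,d\mathfrak m(t)$. Here $k_t$ has Fourier transform $(1-\cos(t|k|))/|k|^2$. It vanishes for $|x|>t$, and for $|x|<t$ it equals
\[
\frac{t-|x|}2\quad(d=1),\qquad
\frac1{2\pi}\operatorname{arcosh}\frac t{|x|}\quad(d=2),\qquad
\frac1{4\pi|x|}\quad(d=3).
\]

Formula \eqref{eq:xL} suffers from cancellation when the error is small. To avoid this, let $K'$ be the operator $K$ with parameters $(M,2R)$. The double angle formula and the identity $|k|^2|\hat E|^2=|k\cdot\hat E|^2+|k\times\hat E|^2$ give
\[
\xL^2=\frac{\cosh(2MR)}{1+\cosh(2MR)}\Big[\langle r,K'r\rangle+\langle\curl g,K'\curl g\rangle\Big],
\]
where the curl term is absent for $d=1$. For piecewise smooth $u_N$, the distribution $r$ consists of the element residuals and the jumps of the normal derivative. The distribution $\curl g$ is determined by $\jmp{u_N}$. So the estimator uses the same three residuals as \cite{LS1}, measured by a screened Coulomb energy instead of weighted $L^2$ norms. It requires no local problem to be solved. As in \cite{LS1}, integrals are assumed to be evaluated exactly.

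The number $\beta_M^2$ is the largest eigenvalue of the matrix
\[
A_M^{-1}\big(P_MV^2P_M-(P_MVP_M)^2\big)A_M^{-1}
\]
on $X_M$. The number $\eM^2$ is likewise the largest eigenvalue of a finite matrix problem.

\subsection{Other domains}

The local part of the construction does not rely on periodicity. Let $\Omega$ be a bounded Lipschitz polytope, and let $u\in H^1_0(\Omega)$ solve $-\Delta u=f$. On boundary faces, jumps are replaced by traces.

Let $\mathsf d$ be the closure in $L^2$ of the exterior derivative on compactly supported smooth forms, and put $D=\mathsf d+\mathsf d^*$. This operator is self-adjoint and has compact resolvent \cite{Picard}. Its square preserves the degree of forms, commutes with $\mathsf d$, and is the Dirichlet Laplacian on functions. Identify vector fields with $1$-forms, and define $W$, $K$ and $P_M$ with $|D|$ in place of $|k|$.

The group $e^{itD}$ has range $|t|$ \cite{MM}. We recall the argument. For a Lipschitz function $\chi$, the commutator $[D,\chi]$ is multiplication by a matrix of norm $|\nabla\chi|$. If $|\nabla\psi|\le1$, Gronwall's inequality therefore gives $\|e^{s\psi}e^{itD}v\|\le e^{s|t|}\|e^{s\psi}v\|$ for $s>0$. Take $\psi=\operatorname{dist}(\cdot,\operatorname{supp}v)$ and let $s\to\infty$. Consequently $W$ and $K$ have range $R$. The identities $G=(I-W)E$ and $\xL^2=\|E\|^2-\|WE\|^2$ hold with the same proof as before.

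Let $Z$ be a finite dimensional space spanned by gradients $\nabla v$, $v\in H^1_0(\Omega)$, and by divergence-free fields $\tau$. Let $\Pi_Z$ be the $L^2$ projection onto $Z$. The field $\Pi_ZE$ is computable, because $(E,\nabla v+\tau)=(f,v)-(g,\nabla v+\tau)$. Put
\[
\sigma=\|(I-\Pi_Z)P_M\|,\qquad \xi_Z^2=\xL^2+\|\Pi_Z(E-G)\|^2+J^2 .
\]

\begin{prop}\label{prop:lip}
If $\sigma<\tanh(MR)$, then every $u_N\in H^1(\cK)$ satisfies
\[
\xi_Z\le\tn{u-u_N}\le\big(\tanh^2(MR)-\sigma^2\big)^{-1/2}\,\xi_Z .
\]
\end{prop}

\begin{proof}
We have $\tn e^2-\xi_Z^2=\|(I-\Pi_Z)WE\|^2$. By \eqref{eq:window}, this is at most $(\sigma\|P_ME\|+\eps\|Q_ME\|)^2\le(\sigma^2+\eps^2)\tn e^2$.
\end{proof}

If $Z$ is the image of $P_M$, then $\sigma=0$ and we recover $\coth(MR)$. In general $\sigma$ depends only on $\Omega$, $M$ and $Z$. It has to be bounded once for the domain, by a validated eigenvalue computation that we do not discuss. Within distance $R$ of the boundary the kernels are no longer explicit and are given by local wave problems.

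\section{Conclusion and future work}\label{sec:concl}

In the periodic setting, the energy error of a DG approximation with an arbitrary basis can be certified to any relative accuracy. This takes local integrals and a coarse problem whose size does not depend on the basis. The coarse problem cannot be omitted in general, and $\coth(MR)$ gives the exact trade-off between its size and the range of the local integrals.

Some questions remain open. The indefinite bound is proved only for periodic boundary conditions. For global data other than Fourier modes, Theorem~\ref{thm:optimal}(b) gives the optimal order but not the optimal constant. We have not analysed quadrature errors, and we report no numerical experiments.

\appendix
\section{Two technical lemmas}

\begin{lem}\label{lem:basis}
Let $\varphi$ and $\Sigma_0$ be as in Step~5 of the proof of Theorem~\ref{thm:optimal}. There are functions $\psi\in H^2(\Omega)$ with $\|\nabla\psi\|$ arbitrarily small that are supported in $\Sigma_0$, vanish on all faces, and satisfy $P_M\psi=0$ and
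\[
\int_\kappa(\varphi+\Delta\psi)=0,\qquad \|\nabla\psi\|_\kappa^2=(\varphi,\psi)_\kappa
\qquad\text{for all }\kappa\subset\Sigma_0 .
\]
\end{lem}

\begin{proof}
We construct $\psi$ as a sum of three terms.

Let $\Theta(x_1)$ be the primitive of $-\varphi$ with mean zero. Let $\chi(x_2,\dots,x_d)$ be smooth and compactly supported in the open cross-sections of the elements of $\Sigma_0$, with mean value one on each. Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=0$ and $\zeta'(0)=1$. For $0<s<h/2$, let $\zeta_s$ be the $h$-periodization of $s\zeta(x_1/s)$. Put $\psi_1=\Theta\zeta_s\chi$.

This function is $C^1$ and piecewise smooth, and it vanishes on all faces. On the faces normal to the $x_1$-axis, $\partial_1\psi_1=\Theta\chi$. On the other faces its gradient vanishes. The divergence theorem gives $\int_\kappa\Delta\psi_1=-\int_\kappa\varphi$. Also $\|\psi_1\|_{H^1}\to0$ as $s\to0$.

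Let $B$ be the same smooth, compactly supported bump of integral one in each $\kappa\subset\Sigma_0$, and put $\psi_2=t\varphi B$. Then $\int_\kappa\Delta\psi_2=0$, and for small $t>0$,
\[
(\varphi,\psi_2)_\kappa-\|\nabla\psi_2\|_\kappa^2=\varphi|_\kappa^2\,\big(t-t^2\|\nabla B\|_\kappa^2\big)>0 .
\]
Fix such a $t$. The strict inequality persists for $\psi_1+\psi_2$ when $s$ is small. The $x_1$-frequencies of $\psi_1+\psi_2$ lie in $\pm M+(2\pi/h)\mathbb Z$, so $P_M(\psi_1+\psi_2)=0$.

Each $\kappa\subset\Sigma_0$ has an open subset on which $\psi_1+\psi_2$ vanishes. Choose a nonzero smooth function with compact support in this subset and orthogonal to $X_M$. Adding a multiple of it increases $\|\nabla\psi\|_\kappa^2$ by any prescribed amount. It does not change $(\varphi,\psi)_\kappa$, $\int_\kappa\Delta\psi$ or $P_M\psi$. Choose the multiples so that the second identity holds. Then $\|\nabla\psi\|^2=(\varphi,\psi_1+\psi_2)$, which is small when $t$ and $s$ are small.
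\end{proof}

\begin{lem}\label{lem:poly}
Under the hypotheses of Corollary~\ref{cor:poly}, $\eM\le C_d\,p^{3d/2+1}(\mathrm e/4)^p$.
\end{lem}

\begin{proof}
Let $\mathcal I$ be elementwise tensor interpolation at the $p+1$ Chebyshev--Lobatto points. It maps $X_M$ into $\VN\cap\Hper$. Its one-dimensional Lebesgue constant is at most $1+\frac2\pi\log(p+1)\le p+1$ \cite[Theorem~15.2]{Tref}.

Let $v_k=e^{ik\cdot x}$ with $|k|<M$, and let $T$ be its Taylor polynomial of degree $p$ at the centre $x_\kappa$ of $\kappa$. On $\kappa$ we have $|k\cdot(x-x_\kappa)|\le p/4$, and so
\[
|v_k-T|\le\frac{\sqrt d\,h|k|}2\,\frac{(p/4)^p}{(p+1)!},\qquad
|\nabla(v_k-T)|\le|k|\,\frac{(p/4)^p}{p!}.
\]
Write $v_k-\mathcal Iv_k=(v_k-T)-\mathcal I(v_k-T)$. Markov's inequality $\|\partial_iq\|_\infty\le2p^2h^{-1}\|q\|_\infty$ on $\mathbb Q_p$, together with $p!\ge(p/\mathrm e)^p$, gives
\[
|\nabla(v_k-\mathcal Iv_k)|\le|k|\,\big(1+dp(p+1)^d\big)(\mathrm e/4)^p .
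\]

Replacing every $\gamma_\kappa$ by $1/h$ can only increase $\|\cdot\|_\sharp$. After this replacement the seminorm is invariant under mesh translations, and $\|v\|_\sharp^2\le(1+d)\|\nabla v\|_\infty^2$ for piecewise smooth $v$. The errors $v_k-\mathcal Iv_k$ are eigenfunctions of the mesh translations. Two of them are therefore orthogonal unless their frequencies agree modulo $(2\pi/h)\mathbb Z^d$. Each congruence class contains at most $(1+Mh/\pi)^d\le(1+p)^d$ frequencies with $|k|<M$. The Cauchy--Schwarz inequality within each class completes the proof.
\end{proof}

\end{document}
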